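# Dynamic Weighted Set Cover for Unit Squares in Polylogarithmic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In dynamic *geometric set cover*, points and weighted ranges are inserted and deleted, and one must maintain a cheap collection of ranges that covers the points. For axis-parallel unit squares, Agarwal et al. (SoCG'20) obtained a constant approximation with $O(n^{1/2+\delta})$ update time in the unweighted case. Chan et al. (SODA'22) lowered this to $2^{O(\sqrt{\log n})}$, and achieved $O(n^\delta)$ in the weighted case.

Can a constant approximation be maintained in polylogarithmic time? To our knowledge, this was unknown even for **unweighted** unit squares. For squares of arbitrary sizes it is impossible under the OMv conjecture.

We give a deterministic $O(1)$-approximation for **weighted** unit squares with costs in $[1,C]$. Its **worst-case** update time is $\operatorname{poly}(\log(Cn))$. The same bounds follow for weighted hitting set and for weighted dominating set in unit-square graphs. Our method resembles the idea of *sparsification by forgetting*, which Bukov and Solomon used for dominating set in graphs of bounded arboricity. We let a part of the plane forget every square whose relevant corner lies elsewhere. This loses a constant factor only once, and what remains is a sparse one-dimensional instance that can be solved exactly.

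## 1 Introduction

An instance of *unit-square set cover* consists of a set $P$ of points in the plane and a family $\mathcal S$ of closed axis-parallel unit squares. Each square $s$ has a cost $c(s)\in[1,C]$. A *cover* is a subfamily whose union contains $P$, and $OPT$ denotes the least cost of a cover. The static problem is NP-hard and admits a PTAS [EL10]. We restrict the discussion of earlier work to dynamic algorithms.

**Sparse instances.** Dynamic algorithms for general set systems [GKKP17, BHN19] spend time at least linear in the number of sets containing the updated element. Bukov and Solomon [BS26] removed the analogous dependence on the maximum degree for dominating set. In graphs of arboricity $\alpha$, they maintain an $O(\alpha)$-approximation in $O(\alpha\log(Cn))$ amortized time. Geometric instances are far from sparse: the incidence graph of $n$ points and unit squares can have arboricity $\Theta(n)$, and one update can change $\Theta(n)$ incidences.

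**The dynamic geometric setting.** Agarwal, Chang, Suri, Xiao and Xue [ACSXX20] introduced the model in which *both* points and ranges are inserted and deleted. Deleting one square can raise the size of every cover from $1$ to $\Omega(n)$, so the solution is kept implicitly. Its cost is always available, and its members can be listed on request.

For unweighted unit squares, they obtained an $O(1)$-approximation with $O(n^{1/2+\delta})$ amortized update time, for any fixed $\delta>0$. Chan and He [CH21] gave the first sublinear bound for squares of arbitrary sizes. Chan, He, Suri and Xue [CHSX22] then obtained the best bounds we know of for unit squares: $2^{O(\sqrt{\log n})}$ without weights and $O(n^\delta)$ with weights.

Khan et al. [KLRSW23] achieve polylogarithmic update time for boxes, but with a polylogarithmic approximation ratio and with one side of the instance fixed. Dallant and Iacono [DI22] showed that squares of arbitrary sizes require polynomial update time under the OMv conjecture. These results leave the following question.

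> **Question 1.1.** Does fully dynamic unit-square set cover admit a constant approximation with polylogarithmic update time?

### 1.1 Our Contribution

The answer is yes, even with weights. Throughout, $n$ is an upper bound on $|P|+|\mathcal S|$, and we work on a real RAM with the floor function.

**Theorem 1.2.** *A deterministic algorithm maintains an $O(1)$-approximate weighted unit-square set cover, under insertions and deletions of points and squares, in $O(\log^{14}(Cn))$ worst-case time per update. After each update it reports either the cost of its cover or that no cover exists. The cover is a multiset of squares and can be listed in time linear in its size.*

**Remarks.**

- The theorem improves both bounds of [CHSX22] for polynomially bounded costs. Our proof gives the ratio $1152$. We have not optimized this ratio or the exponent.
- The same bounds hold for weighted *hitting set*. A point $p$ lies in the unit square centered at $p'$ exactly when $p'$ lies in the unit square centered at $p$.
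- They also hold for weighted *dominating set* in intersection graphs of unit squares, under vertex updates. Here the centers must be covered by the concentric squares of side $2$.
- For rectangles with all side lengths in $[1,\rho]$, the ratio and the update time grow by a factor of $O(\rho^2)$; see Section 2.2.

### 1.2 Perspective

**Forgetting.** The algorithm of [BS26] cannot afford to tell all neighbors of a vertex about a change. It therefore lets vertices *forget* some neighbors, and it rebuilds only the sparse instance that remains. What a vertex forgets is worth a bounded multiple of its own cost, so the approximation suffers only a constant factor.

Our algorithm has a similar feature. Each square is remembered by polylogarithmically many parts of our data structure, however many parts it overlaps. A square of the optimum pays for this with a constant number of copies of its own cost. The implementation has to be different, because our input has no sparsity to begin with and no explicit solution can be maintained. In particular, we use neither the primal-dual levels nor the theorem of [BS26].

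**Other ingredients.** The reduction to quadrants is from [ACSXX20]. Splitting a range at a dyadic midpoint is the classical interval-tree idea. Assembling a staircase of maxima from horizontal strips goes back to Overmars and van Leeuwen [OL81]. Describing a cover by its upper and lower boundaries is familiar from static algorithms such as [EL10]. The main new steps are the decomposition of an arbitrary cover into self-contained blocks (Lemma 4.5) and the range query of Lemma 4.7.

### 1.3 Organization

Section 2 collects standard tools, and Section 3 explains the approach. Section 4 states the invariants, proves the approximation guarantee and describes the updates. Section 5 bounds the running time, and Section 6 lists open problems.

## 2 Preliminaries and Previous Approaches

Let $L=\lceil\log_2(2Cn)\rceil$. An *index* is an integer $j\in\{0,\dots,L\}$.

### 2.1 Implicit covers

We store a nonempty multiset of ranges as an immutable record, together with its cost counted with multiplicity. A record is either a single range or a pair of pointers to two other records. The empty multiset is a null pointer. Thus a union takes constant time, and a multiset can be listed in time linear in its size. The absence of a cover is represented by the cost $\infty$.

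### 2.2 From squares to quadrants

Let $U=O(n)$ be a power of two and let $[U]=\{0,\dots,U-1\}$. The two coordinates of a point of $[U]^2$ are its *column* and its *row*. A quadrant of *type* SW with *corner* $(a,b)$ is the set $\{(x,y):x\le a,\ y\le b\}$. The types SE, NW and NE are defined symmetrically. We call SW and SE the *lower* types, and NW and NE the *upper* types.

The *grid problem* is dynamic set cover with at most $n$ points and quadrants in $[U]^2$, where every cost is a power of two in $[1,2C]$.

We use the following result on list labeling [Wil92, BFGKM17]. A list of at most $N$ items can be given increasing integer labels in a range of size $O(N)$, deterministically, with $O(\log^2N)$ worst-case time and label changes per insertion or deletion.

**Lemma 2.1.** *Suppose the grid problem has a $\gamma$-approximation with worst-case update time $T\ge L$, and an empty instance can be created in time $O(T)$. Then unit-square set cover has an $8\gamma$-approximation with worst-case update time $O(TL^2)$.*

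*Proof.* Round the costs up to powers of two, which loses a factor of $2$. Partition the plane into half-open unit cells. A unit square meets at most four cells, and within each it coincides with a closed quadrant. We solve every cell separately. The optima of the cells sum to at most four times the global optimum. A balanced search tree over the cells in use maintains the union of their covers.

It remains to map the coordinates to $[U]$. Keep all points and corners in a list sorted by $x$-coordinate. Among equal coordinates, put the corners of quadrants extending to the right first, then the points, and then the other corners. Keep a similar list for $y$. Replacing coordinates by list labels preserves containment. When labels change, we delete the $O(L^2)$ affected objects and reinsert them with their new labels. ∎

A rectangle with side lengths in $[1,\rho]$ meets $O(\rho^2)$ cells and coincides with a quadrant within each. This proves the last remark of Section 1.1. From now on we consider only the grid problem.

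### 2.3 Covering with a sparse family of intervals

All intervals consist of integers. An *offer* is an interval of columns together with a multiset of quadrants, and its cost is the cost of that multiset. A family of offers has *ply* at most $p$ if every column lies in at most $p$ of its intervals. The intersection graph of such a family has arboricity at most $p$. The next lemma is the usual separator method for dynamic shortest paths.

**Lemma 2.2.** *A family of offers of ply at most $p$ can be maintained with the following operations, each in $O(p^3L)$ worst-case time.*

1. *Insert or delete an offer.*
2. *Given $O(p)$ positions in $\{0,\dots,U\}$, return, for every two of them $a<b$, the union of the multisets of a cheapest collection of offers covering the columns $[a,b)$.*

*Proof.* Form a digraph on $\{0,\dots,2U-1\}$. It has a free arc $x\to x-1$ for each $x>0$. For each offer $[l,r]$ it has an arc $l\to r+1$ of the same cost.

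A walk from $a$ to $b$ uses, for every $x\in[a,b)$, an offer containing $x$. Conversely, a collection covering $[a,b)$ yields a walk: from the current position $x$, step back to the start of an offer containing $x$ and follow its arc. No offer is used twice. Hence the cheapest cost is the distance from $a$ to $b$.

Build a complete binary tree over the vertices. The *portals* of a tree node $[s,t]$ are $s$, $t$, and the endpoints in $[s,t]$ of arcs whose other endpoint is outside. The offer of such an arc contains column $s-1$ or column $t$, so there are at most $2p+2$ portals.

Each node stores these arcs, and the distances between its portals in the subgraph it induces. Every portal of a node is a portal of one of its children. The table of a node can therefore be computed from those of its children by the Floyd–Warshall algorithm in $O(p^3)$ time. Multisets are carried along as in Section 2.1. Nodes containing no endpoint of an offer arc have trivial tables and are not stored.

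An update changes only the tables of the $O(L)$ nodes containing an endpoint of its arc. For a query, we temporarily treat the given positions as portals and recompute the tables above them. Only $O(p)$ nodes have query positions in both children, and each such node costs $O(p^3)$ by the method above. To meet the stated bound, we instead process each position separately, as follows.

For each position, walk up the tree and compute its distances to and from the portals of each ancestor, within that ancestor. A path that leaves a child passes through one of the child's portals. So each step takes $O(p^2)$ time, using the distances between the children's portals that Floyd–Warshall computed at the ancestor, which we also store.

Now consider a shortest path between two distinct positions, and the smallest node containing the whole path. The path meets both children of that node, so it passes through a portal of a child. The walk up the tree also gives the distances to and from these portals. Minimizing over the $O(pL)$ choices of a common ancestor and such a portal gives the distance. The total for $O(p)$ positions and $O(p^2)$ pairs is $O(p^3L)$. ∎

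## 3 Technical Overview

A natural data structure is a binary tree over the columns that stores a solution for each vertical slab. It runs into two difficulties. First, a quadrant can overlap $\Theta(n)$ slabs, and we cannot update them all. Second, if every slab pays for its own cover, a quadrant of the optimum may be paid for $\Theta(\log n)$ times.

**Forgetting in one dimension.** Consider covering a line by weighted intervals. Assign each interval to the smallest dyadic interval containing it, and cut it at the midpoint of that dyadic interval. For each cost, remember only the longest left half and the longest right half. Every interval lies in two remembered halves of its own cost, so the optimum at most doubles. The remembered halves have ply $O(L^2)$, so Lemma 2.2 solves the remaining instance *exactly*. Exactness is what keeps the loss from accumulating over the levels of the tree.

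**Forgetting quadrants.** In the plane, a slab forgets every quadrant whose corner is outside it, so an update concerns only $O(L)$ slabs. This looks dangerous, since a slab may be impossible to cover without the forgotten quadrants.

We show that, apart from a prefix and a suffix, any cover splits into *blocks* of columns, each covered by quadrants with corners inside the block. Each quadrant belongs to at most two blocks. The smallest slab containing a block thus remembers everything the block needs, and blocks can play the role of the intervals above.

**Finding blocks.** A block may use many quadrants of very different costs, so we cannot search for it one quadrant at a time. However, a block consists of two pieces, and a horizontal line cuts each piece into two problems that involve one quadrant type each. We answer such one-type problems by a second use of forgetting, over dyadic boxes. Binary search then finds the line and the extent of the block.

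## 4 Our Dynamic Algorithm

A *node* is a dyadic subinterval of $[U]$, and $[U]$ is the *root*. We write $I^-$ and $I^+$ for the left and right halves of a node $I$. If $|I|=1$, we set $I^-=I$ and $I^+=\emptyset$. For a set $Q$ of quadrants and an interval $R$, let $Q[R]$ be the set of quadrants of $Q$ whose corner column is in $R$. The current set of all quadrants is $\mathcal Q$.

**Observation 4.1.** *If $I$ is the smallest node containing a nonempty interval $R$, then $R$ is the union of a suffix of $I^-$ and a prefix of $I^+$.*

Let $t$ be a type and let $B$ be a rectangle. A rectangle $A$ is *$(t,B,j)$-coverable* if a single quadrant of type $t$, with cost at most $2^j$ and corner in $B$, contains $P\cap A$.

**Definition 4.2.** An interval $R$ is *separated* by a set $Q$ of quadrants if there are $z\in\{0,\dots,U\}$, a lower type and an upper type such that:

- the quadrants of $Q$ of that lower type cover $P\cap(R\times[0,z))$, and
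- the quadrants of $Q$ of that upper type cover $P\cap(R\times[z,U))$.

For a node $J$, an interval is *$(J,j)$-easy* if it is the union of at most three intervals, each separated by a subset of $\mathcal Q[J]$ of cost at most $2^j$.

Coverability is inherited by subrectangles. Being separated and being easy are inherited by subintervals.

### 4.1 Invariants

**Invariant 4.3 (Box offers).** *Let $t$ be a type, $I$ and $Y$ nodes, and $j$ an index. Consider the longest nonempty suffix $R$ of $I^-$, and the longest nonempty prefix $R$ of $I^+$, for which $R\times Y$ is $(t,I\times Y,j)$-coverable. For each of the two that exists, the box $I\times Y$ holds an offer consisting of $R$ and one witnessing quadrant.*

For nodes $J$ and $Y$, let $\mathcal F(t,J,Y)$ be the family of type-$t$ offers held by the boxes $I\times Y$ with $I\subseteq J$.

**Invariant 4.4 (Slab offers).** *Let $J$ be a node with $\mathcal Q[J]\neq\emptyset$ and let $j$ be an index. Then $J$ holds an offer on a suffix of $J^-$ and an offer on a prefix of $J^+$, possibly empty, such that:*

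1. *the multiset of each offer is drawn from $\mathcal Q[J]$, costs at most $12\cdot2^j$, and covers all points in the columns of the offer;*
2. *the first offer contains every $(J,j)$-easy suffix of $J^-$, and the second contains every $(J,j)$-easy prefix of $J^+$.*

*If $J$ is the root, it also holds one such offer for the prefixes of $[U]$ and one for the suffixes of $[U]$. Nodes with $\mathcal Q[J]=\emptyset$ hold no offers.*

Let $\mathcal G$ be the family of all slab offers. A column lies in $O(L)$ nodes, so $\mathcal G$ and every $\mathcal F(t,J,Y)$ have ply $O(L^2)$. We keep each nonempty one of these families in the structure of Lemma 2.2.

The requirement on a box refers only to the points and corners in that box. Likewise, the requirement on a node refers only to the points and corners in its columns.

**The maintained solution.** If $P=\emptyset$, we output the empty cover. Otherwise we output the union of the multisets of a cheapest collection of offers in $\mathcal G$ that covers $[U]$. If there is no such collection, we report infeasibility.

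### 4.2 Approximation guarantee

The following lemma shows that the forgetting is harmless.

**Lemma 4.5 (Block decomposition).** *Let $Q$ be a cover of $P$. Then $[U]$ is the union of a prefix, a suffix and a family of intervals called blocks, such that:*

1. *the prefix and the suffix are each a union of at most three intervals separated by $Q$;*
2. *every block $R$ has $Q[R]\ne\emptyset$ and is a union of two intervals separated by $Q[R]$;*
3. *every column lies in at most two blocks.*

*Proof.* We may assume that no quadrant of $Q$ contains another of the same type. Let $W_t$ be the union of the quadrants of type $t$ in $Q$.

*Three zones.* In each column, the sections of $W_{\rm NW}$ and $W_{\rm NE}$ are suffixes of the rows, so one contains the other. The first shrinks and the second grows as we move right. Hence there is $u\in\{0,\dots,U\}$ such that the NW section contains the NE section in all columns $x<u$, and the reverse holds for $x\ge u$. Similarly, there is $v$ such that the SW section contains the SE section for $x<v$, and the reverse holds for $x\ge v$.

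Reflecting the rows exchanges $u$ and $v$, so we may assume $u\le v$.

The points in the columns $[0,u)$ lie in $W_{\rm NW}\cup W_{\rm SW}$. In each row, the sections of these two sets are prefixes of the columns. The first grows and the second shrinks as we move up. So there is $z$ such that the SW section contains the NW section in the rows below $z$, and the reverse holds in the other rows. Thus $[0,u)$ is separated by $Q$. By symmetry, so is $[v,U)$.

*The middle zone.* The points in the columns $[u,v)$ lie in $W_{\rm NE}\cup W_{\rm SW}$. Let $\mathrm{top}(x)$ be the NE quadrant of $Q$ with the largest corner column that is at most $x$. Let $\mathrm{bot}(x)$ be the SW quadrant of $Q$ with the smallest corner column that is at least $x$. If there is no such quadrant, the value is the empty set.

Within each of these two types, corner rows decrease as corner columns increase. Therefore $\mathrm{top}(x)$ and $\mathrm{bot}(x)$ cover all points in column $x$, for every $x\in[u,v)$. This has the following consequence.

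> (∗) If top or bot is constant on an interval $R\subseteq[u,v)$, then $R$ is separated by the quadrants $\mathrm{top}(x)$ and $\mathrm{bot}(x)$ with $x\in R$.

Indeed, choose $z$ so that the constant set occupies exactly the rows $[z,U)$, or exactly the rows $[0,z)$. The points in the other rows must then be covered by the other type.

*Constructing the blocks.* Let $a_1<\dots<a_k$ be the corner columns of NE quadrants of $Q$ that lie in $[u,v)$, and put $a_{k+1}=v$. The prefix is $[0,a_1)=[0,u)\cup[u,a_1)$. Its second part is separated by (∗). If $k=0$, take $[v,U)$ as the suffix and stop. Otherwise start with $i=1$ and repeat the following.

- Suppose that $i<k$ and that $\mathrm{bot}(a_{i+1})$ is a quadrant with corner column $b<v$. Create the block $R=[a_i,b]$. Then top is constant on $[a_i,a_{i+1})$ and bot is constant on $[a_{i+1},b]$. For $x\in R$, the corner column of $\mathrm{top}(x)$ is in $[a_i,x]$ and that of $\mathrm{bot}(x)$ is in $[x,b]$. So (∗) gives property 2. Continue with the largest $i'$ such that $a_{i'}\le b$, which satisfies $i<i'\le k$.
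- Otherwise, top is constant on $[a_i,a_{i+1})$ and bot is constant on the possibly empty interval $[a_{i+1},v)$. Together with $[v,U)$, these form a suffix with property 1. Stop.

The resulting intervals cover $[U]$. A block followed by the value $i'$ ends before $a_{i'+1}$, and the block after the next one starts at $a_{i'+1}$ or later. This gives property 3. ∎

**Lemma 4.6.** *Suppose Invariant 4.4 holds. If the grid instance is feasible, the maintained solution is a cover of cost at most $144\cdot OPT$. Otherwise the algorithm reports infeasibility.*

*Proof.* By the first part of the invariant, any collection of slab offers covering $[U]$ gives a cover of $P$. This handles infeasible instances. Now let $P\neq\emptyset$, let $Q$ be an optimal cover, and apply Lemma 4.5.

For a block $R$, let $J$ be the smallest node containing it and let $j=\lceil\log_2c(Q[R])\rceil\le L$. Since $Q[R]\subseteq\mathcal Q[J]$, the block is $(J,j)$-easy. By Observation 4.1 and the invariant, two offers of $J$ cover $R$. Their total cost is at most $24\cdot2^j\le48\,c(Q[R])$. By property 3, these costs sum to at most $96\,c(Q)$ over all blocks.

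The prefix and the suffix are $([U],\lceil\log_2c(Q)\rceil)$-easy. Two of the additional offers of the root cover them, at total cost at most $48\,c(Q)$. ∎

### 4.3 Algorithm description

Initially there are no offers. Insertions and deletions, of points and of quadrants, are all handled in the same way. Let $(x,y)$ be the updated point or corner.

> **Update$(x,y)$**
>
> 1. Update the range-searching structures of Section 5.
> 2. For all nodes $I\ni x$ and $Y\ni y$, recompute the offers of $I\times Y$ by binary search. Replace its old offers in every $\mathcal F(t,J,Y)$ with $J\supseteq I$.
> 3. For every node $J\ni x$, call Rebuild$(J)$ and replace the old offers of $J$ in $\mathcal G$.
> 4. Query $\mathcal G$ to obtain the maintained solution.

Boxes that do not contain $(x,y)$ still satisfy their requirement, so Invariant 4.3 holds after Step 2. Nodes that do not contain $x$ still satisfy theirs, and their multisets are intact because records are immutable. It remains to implement Rebuild$(J)$, assuming Invariant 4.3.

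### 4.4 Rebuilding

#### 4.4.1 Covering with one type

**Lemma 4.7.** *There is a subroutine OneType with the following behavior. It receives a type $t$, a node $J$, an interval $[a,b]\subseteq J$ and a threshold $z$. Let $P_0$ be the set of points in $[a,b]\times[0,z)$ if $t$ is a lower type, and in $[a,b]\times[z,U)$ otherwise. The subroutine returns a cover of $P_0$ by type-$t$ quadrants of $\mathcal Q[J]$ that costs at most twice the cheapest such cover. It returns $\infty$ if there is none.*

*Proof.* By reflection, we may assume $t={\rm SW}$. If $P_0=\emptyset$, return the empty cover.

Partition $[0,z)$ into $k=O(L)$ nodes $Y_1,\dots,Y_k$, listed from top to bottom. Let $e_i$ be the largest column of a point of $P_0$ with row in $Y_1\cup\dots\cup Y_i$. If there is no such point, or if $i=0$, let $e_i=a-1$. The intervals $X_i=(e_{i-1},e_i]$ partition $[a,e_k]$, and they have two properties:

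- (i) no point of $P_0$ with column in $X_i$ lies above $Y_i$;
- (ii) if $X_i\neq\emptyset$, some point $p_i\in P_0$ lies in $\{e_i\}\times Y_i$.

*The subroutine.*

1. For every $0\le i\le k$ and every index $j$, consider the intervals $R\subseteq[a,e_k]$ for which $R\times[0,z)$ is $({\rm SW},J\times[U],j)$-coverable. Find the longest one that ends at $e_i$ and the longest one that starts at $e_i+1$, if they exist. With their witnesses, these are the *temporary offers*.
2. Mark every position $e_i+1$. Also mark $l$ and $r+1$ for every temporary offer $[l,r]$.
3. For every $i$ and all marked $l<r$ with $[l,r)\subseteq X_i$, obtain a cheapest collection in $\mathcal F({\rm SW},J,Y_i)$ that covers $[l,r)$. If it exists, regard it as one *composite offer* on $[l,r)$.
4. Find a cheapest collection of temporary and composite offers covering $[a,e_k]$, and return the union of their multisets.

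*Feasibility.* All returned quadrants belong to $\mathcal Q[J]$. Any temporary or composite offer containing a column of $X_i$ covers the points of that column with row in $Y_i$. So all points in $X_i\times Y_i$ are covered, including $p_i$. By (i), every other point of $P_0$ with column in $X_i$ lies below $p_i$ and not to its right. The SW quadrant that covers $p_i$ therefore covers it too.

*Cost.* Let $Q=\{q_1,\dots,q_m\}$ be a cheapest cover of the stated kind, with corners $(x_s,y_s)$. Since $Q$ is minimal, we can order it so that $a\le x_1<\dots<x_m$ and $y_1>\dots>y_m$. Put $x_0=a-1$. Minimality also gives $x_{m-1}<e_k\le x_m$.

The intervals $R_s=(x_{s-1},\min(x_s,e_k)]$ partition $[a,e_k]$. A point of $P_0$ with column in $R_s$ lies in some $q_{s'}$ with $s'\ge s$, and hence in $q_s$. Let $c(q_s)=2^j$. We cover $R_s$ by at most two offers of index $j$.

- If $R_s$ contains some $e_i$, use the temporary offers that end at $e_i$ and start at $e_i+1$. The second is needed only if $R_s$ extends past $e_i$.

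Otherwise $R_s\subseteq X_i\setminus\{e_i\}$ for some $i$, and $x_s\in R_s$. The point $p_i$ is covered by a later quadrant, so $y_s\ge\min Y_i$. Two cases remain.

- If $y_s>\max Y_i$, then by (i) the quadrant $q_s$ contains all points of $P_0$ with column in $(e_{i-1},x_s]$. Use the temporary offer that starts at $e_{i-1}+1$.
- If $y_s\in Y_i$, let $I\subseteq J$ be the smallest node containing $R_s$. The corner of $q_s$ lies in $I\times Y_i$, and $q_s$ contains $P\cap(R_s\times Y_i)$. By Observation 4.1 and Invariant 4.3, at most two offers of this box cover $R_s$. They belong to $\mathcal F({\rm SW},J,Y_i)$.

The chosen offers cost at most $2c(Q)$ in total. Every temporary offer meets each $X_i$ in a prefix or a suffix. Hence the part of $X_i$ outside the chosen temporary offers is empty or is one interval between marked positions. That interval is covered by the box offers chosen for $X_i$, so its composite offer costs no more than they do. Step 4 therefore has a solution of cost at most $2c(Q)$. ∎

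#### 4.4.2 Covering a separated interval

The cost returned by OneType need not be monotone in its arguments, so we use binary search in the following form. Suppose a test on $\{0,\dots,N\}$ succeeds at $0$. With $O(\log(N+2))$ evaluations, we can find a *boundary value*: a number $\ell$ at which the test succeeds, such that either $\ell=N$ or the test fails at $\ell+1$. To do so, test $N$ first, and then repeatedly halve an interval whose left end succeeds and whose right end fails.

**Observation 4.8.** *If the test succeeds on all of $\{0,\dots,\ell^*\}$, then every boundary value is at least $\ell^*$.*

**Lemma 4.9.** *There is a subroutine Separate$(J,R,j)$, for $R\subseteq J$, that either fails or returns a cover of $P\cap(R\times[U])$ drawn from $\mathcal Q[J]$ with cost at most $4\cdot2^j$. It succeeds whenever $R$ is separated by a subset of $\mathcal Q[J]$ of cost at most $2^j$.*

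*Proof.* Try each of the four pairs of a lower type and an upper type. Find a boundary value $z\in\{0,\dots,U\}$ for the test "OneType covers the points of $R\times[0,z)$ with the lower type at cost at most $2\cdot2^j$." Then call OneType on $R\times[z,U)$ with the upper type. If this also costs at most $2\cdot2^j$, return the union of the two covers.

Suppose $R$ is separated as in the statement, with threshold $z^*$. For the corresponding pair of types, Lemma 4.7 shows that the test succeeds at every threshold up to $z^*$. Thus $z\ge z^*$. The upper quadrants of the separating set then cover the points of $R\times[z,U)$, so the last call also costs at most $2\cdot2^j$. ∎

#### 4.4.3 The Rebuild subroutine

If $\mathcal Q[J]=\emptyset$, Rebuild$(J)$ creates no offers. Otherwise it computes, for each index $j$, the offer on a prefix of $J^+$ as follows.

> Start with the empty prefix and the empty multiset. Repeat three times, or until $J^+$ is exhausted:
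>
> 1. Let $x$ be the first column of $J^+$ outside the current prefix.
> 2. Among the lengths $\ell$ with $[x,x+\ell)\subseteq J^+$, find a boundary value for the test "Separate$(J,[x,x+\ell),j)$ succeeds." Length $0$ counts as a success, with the empty cover.
> 3. Append $[x,x+\ell)$ to the prefix, and add the returned cover to the multiset.

The offer on a suffix of $J^-$ is computed in the same way from right to left. At the root, the procedure is also run from each end of $[U]$.

**Lemma 4.10.** *After Rebuild$(J)$, the node $J$ satisfies Invariant 4.4.*

*Proof.* The first requirement follows from Lemma 4.9, since an offer is a union of at most three covers of cost at most $4\cdot2^j$ each.

For the second, consider a $(J,j)$-easy prefix of $J^+$. After shrinking its three intervals, we may write it as a union of consecutive, possibly empty intervals $R_1,R_2,R_3$. Each is separated by a subset of $\mathcal Q[J]$ of cost at most $2^j$.

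We show by induction that after $s$ rounds the current prefix contains $R_1\cup\dots\cup R_s$. If this does not already hold before round $s$, then $x\in R_s$. Separate succeeds on every subinterval of $R_s$. By Observation 4.8, the round extends the prefix at least to the end of $R_s$. The other offers are symmetric. ∎

## 5 Runtime Analysis

All bounds in this section hold in the worst case.

### 5.1 Box offers

We record each point in the $O(L^2)$ dyadic boxes that contain it, and keep the nonempty boxes in a balanced search tree. For every type $t$ and index $j$, we do the same for the corners of type-$t$ quadrants of cost at most $2^j$. Step 1 of Update then takes $O(L^4)$ time.

A rectangle is a union of $O(L^2)$ dyadic boxes. We can therefore find an object in a given rectangle, or learn that there is none, in $O(L^3)$ time.

**Claim 5.1.** *Step 2 of Update takes $O(L^{11})$ time.*

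*Proof.* To test whether $A$ is $(t,B,j)$-coverable, find the bounding box of $P\cap A$ by binary search. The corners in $B$ whose type-$t$ quadrants contain this box form a rectangle, which is all of $B$ if $P\cap A=\emptyset$. One more range query finishes the test. A test thus takes $O(L^4)$ time, and finding a longest coverable interval takes $O(L^5)$.

There are $O(L^2)$ affected boxes with $O(L)$ offers each. Every offer belongs to $O(L)$ families. An operation of Lemma 2.2 with $p=O(L^2)$ takes $O(L^7)$ time. ∎

### 5.2 Rebuild

**Claim 5.2.** *Rebuild$(J)$ takes $O(L^{11})$ time.*

*Proof.* Consider one call to OneType. The values $e_i$ and the $O(L^2)$ temporary offers are found in $O(L^7)$ time. There are $O(L^2)$ marked positions, so one query of Lemma 2.2 gives all composite offers for a given $Y_i$. These queries take $O(L^8)$ time in total. The last step is a shortest-path computation on the marked positions, as in Lemma 2.2, and takes $O(L^6)$ time.

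Hence OneType takes $O(L^8)$ time and Separate takes $O(L^9)$. One slab offer takes $O(L^{10})$ time, and $J$ has $O(L)$ offers. ∎

### 5.3 Total runtime

*Proof of Theorem 1.2.* An update of the grid problem rebuilds $O(L)$ nodes and performs $O(L^2)$ operations on $\mathcal G$. By Claims 5.1 and 5.2, it takes $O(L^{12})$ time. Section 4.3 and Lemma 4.10 show that both invariants are restored, so Lemma 4.6 gives the ratio $144$.

Only nonempty parts of the structure are stored, so an empty grid instance is created in constant time. Lemma 2.1 now gives the ratio $1152$ and the update time $O(L^{14})$. The cost and the members of the cover are read from its record. ∎

## 6 Conclusions and Future Work

We showed that fully dynamic weighted unit-square set cover has a constant approximation with polylogarithmic worst-case update time. Three questions remain.

First, how small can the ratio be at this update time? The static problem has a PTAS, whereas our method pays for a quadrant more than once even in one dimension.

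Second, can the dependence on $C$ be removed? It enters because every box and every slab keeps offers for each cost scale.

Finally, does the theorem extend to translates of an arbitrary fixed convex polygon? Affine maps give the case of parallelograms, but Lemma 4.5 relies on there being only two edge directions.

## Appendix A: Glossary

| Notation | Meaning |
|---|---|
| $L$ | $\lceil\log_2(2Cn)\rceil$, the largest index |
| $I^-,I^+$ | Left and right halves of the node $I$ |
| $\mathcal Q$ | The current set of quadrants |
| $Q[R]$ | The quadrants of $Q$ with corner column in $R$ |
| Offer | An interval of columns with a multiset of quadrants |
| $\mathcal F(t,J,Y)$ | The type-$t$ offers of the boxes $I\times Y$ with $I\subseteq J$ |
| $\mathcal G$ | The family of all slab offers |
| Separated, easy | See Definition 4.2 |
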